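# Stable subharmonic edge breathers in arbitrarily large honeycomb electrical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniformly driven, damped honeycomb lattice of varactor resonators supports exponentially localized subharmonic edge breathers on a half-plane. Their frequency lies inside the bulk band, and the uniform background is stable. They are born in a saddle-node bifurcation below the parametric threshold whenever two explicit coefficients have the right signs. One branch is spectrally stable, and it yields exponentially stable breathers in all sufficiently large flakes with a suitable corner. Breathers of comparably small norm exist neither in the bulk nor on a plain zigzag edge. The coupling need not be weak. With a rectangular drive and weak damping, the result covers the varactors and inductors of a recent experiment, at frequencies that can be placed arbitrarily close to the Dirac frequency.

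## I. Introduction

Discrete breathers can be sustained in two-dimensional electrical lattices [2], and a uniform drive can sustain them at half its own frequency [3]. Palmero, English, Cuevas-Maraver and Kevrekidis [1] found subharmonic breathers on the edges of a $6\times6$ honeycomb lattice, near the Dirac frequency. Their experiments and computations indicate that these states are stable, arise in saddle-node bifurcations and have no bulk counterpart. They left larger lattices open.

Size matters here. A small lattice has gaps between its eigenfrequencies. In a large one, the drive also pumps a continuum of bulk modes at the frequency of the breather. The solitons of the usual parametrically driven nonlinear Schrödinger (NLS) equation [4] need a drive exceeding the damping, and such a drive destabilizes these modes.

Related work does not meet this difficulty. Dissipative breathers, including subharmonic ones, have been continued from the uncoupled limit [5,6]. Conservative honeycomb edge solitons have been described by formal envelope equations [7]. More recent studies concern conservative honeycomb breathers in a band gap [8] and parametrically driven edge solitons in a one-dimensional chain [9]. We know of no earlier existence or stability proof for the in-band edge breathers of a driven honeycomb lattice.

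Our mechanism is nonlinear gain. The higher harmonics of a breather can make it absorb power more efficiently than a linear mode, so that it survives below the linear threshold. Such cubic corrections to forcing are familiar from Faraday waves [10], and the waveform is known to affect breather generation in circuits [11]. Our proof adapts the Lyapunov–Schmidt method for band-edge solitons [12] to a frequency inside the continuous spectrum.

Section II sets up the model and Section III determines the edge bands. Section IV states and proves the nonlinear results. Section V discusses their limits.

## II. The Model

Let $L$ be the graph Laplacian of a honeycomb lattice with free boundary. We allow bond weights in $(0,1]$, so that $\|L-3\|\le3$ on every $\ell^p$. Put $\Lambda=1+\kappa L$, where $\kappa=L_2/L_1$ is the ratio of the inductances. With time scaled so that the drive has period $\pi$, the circuit equations of [1] read

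$$\omega\phi_t=v,\qquad \omega\,Q(v)_t=-\Lambda\phi-\gamma D(v)+\gamma af(t).$$

Equivalently,

$$\omega^2Q(v)_{tt}+\gamma\omega D(v)_t+\Lambda v=\gamma\omega af_t. \tag{1}$$

Here $v$ is the voltage and $2\omega$ is the driving frequency in units of $(L_2C_0)^{-1/2}$. The capacitance $c=Q'$ and the loss current $D$ are fixed functions, analytic near $0$:

$$c=1-\alpha v+c_2v^2-c_3v^3+\dots,\qquad D=v+d_2v^2+d_3v^3+\dots,\qquad\alpha>0 .$$

The waveform is bounded, $\pi$-periodic and of mean zero:

$$f=\cos2t+f_4\cos4t+\tilde f_4\sin4t+\text{higher harmonics}.$$

In [1], $\kappa=33/68$ and $c=e^{-\alpha v}$ near $0$, with $\alpha=0.456\ \mathrm V^{-1}$. The diode data there give $|d_2|,|d_3|<10^{-3}$ (voltages in volts) for loss resistances up to several MΩ.

For small $\gamma$, Eq. (1) has a spatially uniform $\pi$-periodic solution $v_u=O(\gamma)$. A *subharmonic breather* is a solution of minimal period $2\pi$ such that $v-v_u$ decays exponentially in all directions. Stability refers to $\ell^2$ perturbations of $(\phi,Q)$.

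## III. Linear modes

A mode with $Lv=\lambda v$ has $\omega^2=1+\kappa\lambda$. The bulk band is $0\le\lambda\le6$, and the Dirac points lie at $\lambda=3$.

Consider a half-plane with a mirror line perpendicular to its edge. Let $X$ be the coordinate along the edge, in periods, and let $L_K$ be the Bloch fibres of $L$. We call the edge *admissible* if some $\lambda_*\in(2,2+\sqrt2]$ has the following properties.

- **(A1)** It is a simple isolated eigenvalue of $L_\pi$, and continues as $\lambda(\pi+k)=\lambda_*-\varsigma\beta k^2+O(k^4)$ with $\beta>0$, $\varsigma=\pm1$.
- **(A2)** It is not an eigenvalue of $L_K$ for $K\ne\pi$ mod $2\pi$.

Let $e$ be the real antiperiodic eigenfunction. It decays exponentially away from the edge. We normalize it by $\sum e^2=1$, where sums of periodic quantities run over one period.

Reflections in neighbouring mirror lines differ by a unit translation, which reverses the sign of $e$. We can therefore place $X=0$ on a mirror line about which $e$ is even.

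**Proposition 1.**

(a) The free armchair edge has an edge band rising from the Dirac point,

$$\lambda(\lambda-2)(\lambda-3)=1-\cos K,\qquad 3<\lambda\le2+\sqrt2. \tag{2}$$

It is admissible with $\lambda_*=2+\sqrt2$, $\varsigma=1$ and $\beta=1/(8+4\sqrt2)$.

(b) Consider the bearded zigzag edge, whose outermost nodes have one neighbour, attached by an inductance $L_1/w$. For $0<w\le1$, $w\neq3/4$, it is admissible with

$$\lambda_*=1+w+\sqrt{1+w^2},\qquad\varsigma=\operatorname{sign}(w-3/4).$$

The armchair band and its top value were found for magnons by Pantaleón and Xian [13], who solved the dispersion relation numerically.

*Proof.* (a) Put $E=3-\lambda$ and $\theta=K/2$. In a suitable gauge, the amplitudes in row $j\ge1$ satisfy

$$EA_j=e^{i\theta}B_j+B_{j+1}+B_{j-1},\qquad EB_j=e^{-i\theta}A_j+A_{j+1}+A_{j-1}.$$

The free boundary is expressed by $B_0=A_1$ and $A_0=B_1$. For $0<|E|<1$, the exponential solutions are $\zeta^j(E,p)$, where

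$$p=e^{-i\theta}+\tau,\qquad\tau=\zeta+\zeta^{-1}=-\cos\theta\pm\sqrt{E^2-\sin^2\theta}.$$

If $|E|\ge|\sin\theta|$, all roots have $|\zeta|=1$ and there is no eigenvalue. Otherwise there are two decaying roots $\zeta_2=\bar\zeta_1$. Their modulus $e^{-y}$ is determined by

$$\frac{\cos^2\theta}{4\cosh^2y}+\frac{\sin^2\theta-E^2}{4\sinh^2y}=1. \tag{3}$$

The boundary matrix has the nonzero columns $(p_i-E\zeta_i,\ E-\zeta_ip_i)$. Since $p_1p_2=-E^2$, its determinant is

$$-E(\zeta_1-\zeta_2)(4\sinh^2y+2E).$$

Inserting $E=-2\sinh^2y$ into (3) gives (2). Conversely, (2) implies $|E|<|\sin\theta|$, so it gives a simple isolated eigenvalue. The left side of (2) is increasing for $\lambda\ge3$, and (A1) and (A2) follow.

(b) The fibre is a chain $A_1,B_1,A_2,B_2,\dots$ with couplings $w,J,1,J,1,\dots$, where $J=2\cos(K/2)$. At $J=0$ it splits into dimers with eigenvalues $2,4$ and the block

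$$\begin{pmatrix}w&-w\\-w&2+w\end{pmatrix},$$

whose larger eigenvalue is $\lambda_*$. Its second-order shift is a positive multiple of $J^2(\lambda_*-3)/[(\lambda_*-2)(\lambda_*-4)]$. This gives (A1).

Now let $J\ne0$ and $\lambda=\lambda_*$. The first two equations force $A_2=0$. The pairs $(B_{j-1},A_j)$, $j\ge2$, evolve under a constant matrix of determinant one, so a decaying solution must start at an eigenvector. But $(B_1,0)$ is mapped to $(-JB_1,-EB_1)$, and $E\ne0$. Hence the solution vanishes. ∎

## IV. Nonlinear modes: existence and stability

### A. Main result

Define

$$\omega_*^2=1+\kappa\lambda_*,\qquad R=4\omega_*^2(4\omega_*^2-\Lambda)^{-1},\qquad S=\sum e^4,$$

$$\rho_j=\frac1S\sum e^2R^j(e^2),\qquad \chi=f_4\,\frac{16\omega_*^2-4}{16\omega_*^2-1},\qquad\Theta=\frac{9\alpha^2\rho_1}{32}-\frac{3c_2}{16}.$$

The nonlinear frequency shift and the nonlinear gain are measured by

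$$g=\frac{\alpha^2\rho_1}8-\frac{c_2}4,$$

$$\nu=(1+\chi)\Theta-\frac{(1-\chi)\alpha^2\rho_2}{16}-\frac{(2+\chi)c_2\rho_1}{4}+\frac{(4+\chi)c_3}{8\alpha}-\frac{3\alpha d_2\rho_1}{8}-\frac{3d_3}4. \tag{4}$$

We also write $G=\omega_*^2|g|S$ and $a_*(\omega)=(4\omega^2-1)/(\alpha\omega^2)$.

**Theorem.** Let the edge be admissible, and assume $0<\kappa<5/6$, $\varsigma g>0$ and $\nu>0$. Fix $m_0\in(0,1)$. Let $\sigma>0$ be sufficiently small, and then let $\varepsilon>0$ be sufficiently small. Put $\gamma=\sigma\varepsilon$ and $h=\varepsilon/\sqrt{\kappa\beta}$. There are $\omega=\omega_*+O(\varepsilon^2)$ and $a_c=a_*(\omega_*)+O(\varepsilon)$ such that the following holds for

$$a=a_c\Big(1-\frac{\eta\nu\varepsilon^2}{\omega_*^2|g|}\Big).$$

1. For $1/4\le\eta\le2$, the uniform state is exponentially stable.

2. There is an analytic curve of even subharmonic breathers, parametrized by $m\in[-1,1]$, with $\eta=\frac43-m^2+O(\sigma)$ and, uniformly in space and time,
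$$v-v_u=\varepsilon\sqrt{2/G}\,\operatorname{sech}(hX)\,e\cos t+O(\sigma\varepsilon). \tag{5}$$
The curve has exactly one turning point in $a$, and it is nondegenerate.

3. For $m\ge m_0$ the breather is exponentially stable under even perturbations. For $m\le-m_0$ it is unstable.

4. For each drive amplitude corresponding to some $m\ge m_0$, there is a breather of the form (5), possibly with a shifted centre, that is spectrally stable under all perturbations. Its Floquet spectrum consists of one simple real multiplier in $(0,1]$ and a set in a disc of radius $e^{-\delta\varepsilon^3}$, where $\delta=\delta(\sigma)>0$.

The exceptional multiplier corresponds to sliding along the edge.

**Corollary 1.** Take $\kappa=33/68$, $c=e^{-\alpha v}$ with $\alpha=0.456$, and $|d_2|,|d_3|\le10^{-3}$. Drive with positive rectangular pulses of duty cycle $d\le1/4$. Then the Theorem applies to the armchair edge and to every bearded edge with $3/4<w\le1$.

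*Proof.* Here $c_2=\alpha^2/2$, $c_3=\alpha^3/6$ and $\varsigma=1$. Since $\lambda_*>3$, the spectrum of $R$ lies in $(1,2)$. Thus $1<\rho_1<2$ and $\rho_2\le3\rho_1-2$. In particular $g=\alpha^2(\rho_1-1)/8>0$.

The pulses have $f_4=\cos\pi d$, so $1/2<\chi<1$. Without the $d_j$ terms,

$$\frac\nu{\alpha^2}=\frac{(1+5\chi)\rho_1}{32}-\frac{(1-\chi)\rho_2}{16}-\frac{1+7\chi}{96}\ \ge\ \frac{14\chi-4}{96}\ >\ \frac1{32}. \tag{6}$$

The $d_j$ terms total less than $1.1\times10^{-3}<\alpha^2/32$. ∎

With the components of [1], the Dirac frequency is 489.1 kHz. The armchair breathers bifurcate at 508.7 kHz. The bearded ones bifurcate at any chosen frequency between these two values, according to $w$.

The Theorem also covers sinusoidal and square-wave drives for other capacitance laws. For example, $c=1-\alpha v$, $D=v$ and $\chi=0$ give $g>0$ and $\nu=\alpha^2(9\rho_1-2\rho_2)/32>0$ on the armchair edge.

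Sections B–E prove the Theorem. Constants in estimates as $\varepsilon\to0$ may depend on $\sigma$.

### B. Reduction to the first harmonic

Let $\mathcal X_p$ be the space of functions $\sum_j u_je^{ijt}$ with $\sum_j\|u_j\|_{\ell^p}<\infty$. Then $\mathcal X_\infty$ is a Banach algebra acting on each $\mathcal X_p$. The Floquet problem about a solution $v$ is governed by

$$T(\mu)\xi=\omega^2(\partial_t+\mu)^2[c(v)\xi]+\gamma\omega(\partial_t+\mu)[D'(v)\xi]+\Lambda\xi .$$

Dividing the $j$th harmonic by $1+j^2$ makes this a bounded operator on $\mathcal X_2$. By Floquet theory, $e^{2\pi\mu}$ lies outside the spectrum of the monodromy operator when $T(\mu)$ is invertible. It suffices to consider $|\operatorname{Im}\mu|\le1/2$.

Our assumptions give $\omega_*<2$ and $9\omega_*^2/4>1+6\kappa$. Hence, for $\omega$ near $\omega_*$ and $\operatorname{Re}\mu$ small,

$$|1+3\kappa+\omega^2(ij+\mu)^2|>3\kappa\qquad(j\ne\pm1).$$

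So $\Lambda+\omega^2(ij+\mu)^2$ is invertible on every $\ell^p$ by a Neumann series, and its inverse has an exponentially decaying kernel.

Write $v=v_u+\operatorname{Re}(\psi e^{it})+u^\perp$. The implicit function theorem in $\mathcal X_\infty$ solves all harmonics of (1) other than $\pm1$ for $u^\perp$. What remains is an equation $\mathcal F(\psi)=0$ for the first harmonic. The same elimination reduces $T(\mu)$ to a $2\times2$ operator matrix $\mathcal T(\mu)$, with $\mathcal T(0)=D\mathcal F$.

As an operator on any $\ell^p$, $\mathcal T$ is analytic in $\mu$, in the parameters, and in $(\psi,\bar\psi)\in\ell^\infty\times\ell^\infty$. The symmetry $t\mapsto t+\pi$ makes $\mathcal F$ odd and $\mathcal T$ even in $\psi$.

**Lemma 1.** For $\|\psi\|_\infty=O(\varepsilon)$, $\omega-\omega_*=O(\varepsilon^2)$ and $a-a_*=O(\varepsilon)$,

$$\mathcal F=(\Lambda-\omega^2)\psi+b_1\psi+b_2\bar\psi+\mathcal N(\psi)+\gamma\mathcal N_1(\psi)+\mathcal E(\psi), \tag{7}$$

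with $\mathcal E(0)=0$ and $\|D\mathcal E\|_{\ell^2\to\ell^2}=O(\varepsilon^4)$. The $b_j$ are analytic functions of $L$:

$$b_1=i\gamma\omega+O(\gamma^2),\qquad b_2=-i\gamma\omega\,a/a_*(\omega)+O(\gamma^2).$$

The maps $\mathcal N,\mathcal N_1$ are cubic, and are built from pointwise products and the resolvents above. Moreover,

$$\mathcal N=\omega_*^2\Big[\frac{\alpha^2}8\bar\psi R(\psi^2)-\frac{c_2}4|\psi|^2\psi\Big],$$

$$\sum e\,\mathcal N(e)=\omega_*^2gS,\qquad\operatorname{Im}\sum e\,\mathcal N_1(e)=-\omega_*\nu S .$$

*Proof.* The form (7) is a Taylor expansion. The second harmonic of $v_u$ has amplitude $-2i\gamma\omega a/(4\omega^2-1)+O(\gamma^2)$. Its product with $\psi$ in the quadratic term of $Q$ gives $b_2$.

At $\gamma=0$, the mean of $v$ vanishes and its second harmonic is $\alpha R(\psi^2)/4$ to leading order. This gives $\mathcal N$.

To find the last coefficient, take $\psi=Ae$ with $A$ real, and work in $\ell^1$ of the lattice modulo two periods. The reconstructed $v$ solves (1) up to the residual $\operatorname{Re}(\mathcal Fe^{it})$. Multiply by the mean-zero primitive of $v$, average over time (denoted $\langle\cdot\rangle_t$) and sum. The conservative terms drop out, leaving

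$$\operatorname{Im}\sum\bar\psi\,\mathcal F=2\gamma\omega\sum\langle vD(v)-afv\rangle_t. \tag{8}$$

The sum converges because $v_u$ contributes zero at each node.

To first order in $\gamma$, we may evaluate the sum on the right at $\gamma=0$. Take $\omega=\omega_*$ and $a=a_*$. Then $v=\sum V_j\cos jt$ with $V_1=Ae$. For $j\ge2$,

$$V_j=-j^2\omega^2(j^2\omega^2-\Lambda)^{-1}N_j,$$

where $N_j$ are the harmonics of $Q(v)-v$. Through order $A^4$,

$$\begin{aligned}
N_2&=-\tfrac\alpha4V_1^2-\tfrac\alpha2V_1V_3+\tfrac{c_2}2V_1^2V_2-\tfrac{c_3}8V_1^4,\\
N_3&=-\tfrac\alpha2V_1V_2+\tfrac{c_2}{12}V_1^3,\\
N_4&=-\tfrac\alpha2V_1V_3-\tfrac\alpha4V_2^2+\tfrac{c_2}4V_1^2V_2-\tfrac{c_3}{32}V_1^4 .
\end{aligned}$$

Using $\Lambda e=\omega_*^2e$, we obtain to the same order

$$\sum V_1^2V_2=\tfrac\alpha4\rho_1SA^4,\qquad\sum V_2^2=\tfrac{\alpha^2}{16}\rho_2SA^4,\qquad2\sum V_1V_3=-\tfrac94\sum V_1N_3=\Theta SA^4 .$$

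Using $\Lambda1=1$, we obtain

$$2a_*\sum\langle fv\rangle_t=a_*\sum(V_2+f_4V_4)=-\frac4\alpha\sum(N_2+\chi N_4).$$

Finally,

$$2\sum\langle vD(v)\rangle_t=\sum\big(V_1^2+V_2^2+\tfrac32d_2V_1^2V_2+\tfrac34d_3V_1^4\big).$$

The difference of the last two expressions is $-\nu SA^4$, which proves the claim. ∎

From now on $b_1,b_2$ denote their values at $\lambda_*$. This replacement costs a term $O(\gamma^2)(L-\lambda_*)$. The implicit function theorem determines $(\omega,a_c)$ from

$$\operatorname{Im}b_1=|b_2|,\qquad\omega^2-\omega_*^2-\operatorname{Re}b_1=\varsigma\varepsilon^2\qquad\text{at }a=a_c .$$

At the actual amplitude $a$, we then have $\operatorname{Im}b_1-|b_2|=\gamma\omega(1-a/a_c)(1+O(\varepsilon))$.

Rotate $\psi$ by an angle $O(\gamma)$ so that $b_2=-i|b_2|$, and set

$$\psi=\varepsilon G^{-1/2}\Big(P+\frac{i\varsigma\varepsilon}{2\sigma\omega}W\Big),\qquad U=(P,W),\qquad s^2=\frac{2\sigma^2\nu}{|g|}.$$

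Multiply the real part of (7) by $\varsigma G^{1/2}\varepsilon^{-3}$ and the imaginary part by $2\sigma\omega G^{1/2}\varepsilon^{-4}$. The result is

$$\mathbf M(0)U+\mathbf n(U)=\mathbf E(U), \tag{9}$$

where

$$\mathbf M(z)=\begin{pmatrix}\mathcal D&-1\\ s^2\eta+z&\mathcal D\end{pmatrix},\qquad\mathcal D=\frac{\varsigma\kappa(L-\lambda_*)}{\varepsilon^2}-1,$$

$$\mathbf n(U)=G^{-1}\Big(\varsigma\mathcal N(P),\ \ \varsigma\operatorname{Im}D\mathcal N(P)[iW]+2\sigma^2\omega_*\operatorname{Im}\mathcal N_1(P)\Big).$$

The error satisfies $\mathbf E(0)=0$. For $U$ bounded in $\ell^\infty$, it also satisfies $D\mathbf E=\mathbf E_1+\mathcal D\mathbf E_2$ with $\|\mathbf E_j\|=O(\varepsilon)$. Here we have used that, for real $P$ and $W$, the terms of $\mathcal N(P+iW)$ even in $W$ are real and those odd in $W$ are imaginary.

Put $r=s^2\eta+z$. For $\operatorname{Re}r>0$,

$$\mathbf R(z)=\mathbf M(z)^{-1}=(\mathcal D^2+r)^{-1}\begin{pmatrix}\mathcal D&1\\-r&\mathcal D\end{pmatrix}.$$

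For $r$ in compact subsets of this half-plane, $(1+|\mathcal D|)\mathbf R$ is bounded uniformly in $\varepsilon$. Hence $\mathbf R\,D\mathbf E=O(\varepsilon)$.

### C. The envelope problem

On functions $A(hX)e$, the operator $\mathcal D$ acts to leading order as $\partial_x^2-1$. By Lemma 1, the projection of $\mathbf n$ onto $e$ is $\mathbf n_0=(P^3,\ P^2W-s^2P^3)$. The limit problem is therefore

$$P''-P+P^3=W,\qquad W''-W+P^2W+s^2(\eta P-P^3)=0. \tag{10}$$

Linearizing with $\mathbf M(z)$ and eliminating the second component gives $(\mathcal A+z)\xi=0$, where

$$\mathcal A=(\partial_x^2-1+P^2)(\partial_x^2-1+3P^2)+2PW+s^2(\eta-3P^2).$$

Put $P_0=\sqrt2\operatorname{sech}x$, $H_-=-\partial_x^2+1-P_0^2$ and $H_+=-\partial_x^2+1-3P_0^2$. We use these classical facts about the cubic NLS soliton [14,15]:

- The kernels of $H_-$ and $H_+$ are spanned by $P_0$ and $P_0'$, respectively.
- The spectrum of $H_-H_+$ is $\{0\}\cup[1,\infty)$.
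- Its eigenvalue $0$ is algebraically simple on even functions and on odd functions.

**Lemma 2.** For small $s$ and $|m|\le1$, Eq. (10) has even Schwartz solutions, analytic in $m$, with

$$P=P_0+O(s),\qquad\eta=\tfrac43-m^2+O(s).$$

The second estimate holds in $C^2$ with respect to $m$. For $\operatorname{Re}z\ge-1/2$, the operator $\mathcal A+z$ is invertible except for the odd eigenvalue $z=0$, with eigenfunction $P'$, and one even eigenvalue $z_e=-8ms+O(s^2)$. Each is simple in its parity class.

*Proof.* Substitute $W=smP+s^2Z$ with $Z\perp P_0$. Then (10) becomes

$$P''-(1+sm)P+P^3=s^2Z,$$

$$(\partial_x^2-1+P^2)Z+(m^2+\eta)P-P^3+smZ=0 .$$

At $s=0$ take $P=P_0$. The second equation is then solvable exactly when $m^2+\eta=\int P_0^4/\int P_0^2=4/3$.

On even $H^2$ functions, the Jacobian with respect to $(P;Z,\eta)$ is block triangular. Its diagonal blocks are $-H_+$ and $(Z,\eta)\mapsto-H_-Z+\eta P_0$, and both are invertible. The analytic implicit function theorem gives the solutions. They decay exponentially because the origin is a hyperbolic equilibrium of (10).

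The operator $\mathcal A$ is a lower-order $O(s)$ perturbation of $H_-H_+$, so only the two small eigenvalues need attention. Translation invariance gives $\mathcal AP'=0$.

Differentiation in $m$ gives $\mathcal A\,\partial_mP=-s^2\eta'(m)P$. Pair this with the even adjoint eigenfunction, which is $P_0+O(s)$. We have $\int P_0^2=4$, and the scaling of the soliton gives $\int P_0\,\partial_mP=s+O(s^2)$. Hence $z_e=4s\eta'(m)(1+O(s))$. ∎

### D. From the envelope to the lattice

Use the norm $\|u\|^2=h\sum_n|u_n|^2$ on the lattice. For $A\in L^2(\mathbb R)$ define $\iota A=A_h(hX)\,e$, where $A_h$ is the part of $A$ with wave numbers $|k|<\pi/h$. The map $\iota$ is a partial isometry.

Let $U_0$ be a solution from Lemma 2, or a translate of one. Put $\mathbf V=D\mathbf n(\iota U_0)$ and $\mathbf V_0=D\mathbf n_0(U_0)$. Let $\mathbf R_0$ be $\mathbf R$ with $\mathcal D$ replaced by $\partial_x^2-1$.

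**Lemma 3.** As $\varepsilon\to0$,

$$\|\iota U_0+\mathbf R(0)\mathbf n(\iota U_0)\|=O(\varepsilon). \tag{11}$$

Uniformly for $r$ in compact subsets of $\operatorname{Re}r>0$,

$$\|\mathbf R\mathbf V-\iota\mathbf R_0\iota^*\mathbf V\|\to0,\qquad\|\mathbf R_0(\iota^*\mathbf V\iota-\mathbf V_0)\|\to0. \tag{12}$$

*Proof.* We compare $\mathbf R$ with $\iota\mathbf R_0\iota^*$ in each fibre $K=\pi+hk$, with Bloch phases $e^{iKX}$. Fix a small neighbourhood $I$ of $K=\pi$.

For $K\in I$, (A1) shows that $\mathcal D=-1-k^2+O(h^2k^4)$ on the edge band. The band projection differs from the projection onto $e$ by $O(h|k|)$. The rest of the spectrum contributes $O(\varepsilon^2)$ to $\mathbf R$. The entries of $\mathbf R$, as functions of $\mathcal D$, are $O((1+|\mathcal D|)^{-1})$, and their derivatives are $O((1+|\mathcal D|)^{-2})$. So the two fibre operators differ by $O(\varepsilon)$, uniformly on $I$.

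For $K\notin I$ we have $\mathbf R_0=O(\varepsilon^2)$. However, $\mathbf R$ is not small there, because bulk modes are resonant. We use localization instead.

Let $Y$ be multiplication by a weight that decays exponentially, at a small rate, with the distance from the edge. It is compact in each fibre. Every term of $\mathbf V$ contains a factor $\iota U_0$, and the resolvents preserve weak exponential weights. Thus $Y^{-1}\mathbf V$ is uniformly bounded.

In the fibre $K$, the norm of $\mathbf RY$ is at most a constant times

$$\big\|(1+\varepsilon^{-2}|L_K-\lambda_*|)^{-1}Y\big\| .$$

This function is continuous in $K$ and decreases as $\varepsilon\downarrow0$. By (A2) and the compactness of $Y$, it tends to zero at each $K\notin I$. Dini's theorem makes the convergence uniform. This proves the first limit in (12).

Next let $A\in H^1$, and let $y$ be periodic or antiperiodic and exponentially decaying away from the edge. The following hold up to errors $O(h\|A\|_{H^1})$:

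- $\iota A=A(hX)e$.
- A nonresonant resolvent of $L$ acts on $A(hX)y$ through $y$ alone.
- For antiperiodic $y$, $\iota^*(A(hX)y)=(\sum ey)A$.

The first and third are sampling estimates. The second follows from $|A(x)-A(x')|\le|\int_x^{x'}|A'||$ and the decay of the kernel.

Applying these rules to each term of $\mathbf V^*$ gives

$$\|(\iota^*\mathbf V^*\iota-\mathbf V_0^*)A\|\le C\varepsilon\|A\|_{H^1}.$$

Since $\mathbf R_0^*$ maps $L^2$ boundedly into $H^2$, the second limit in (12) follows.

The same rules express $\mathbf n(\iota U_0)$, up to $O(\varepsilon)$, as a finite sum of terms $A(hX)y$ with $A$ Schwartz and $y$ antiperiodic. Their Bloch transforms have norm $O(\varepsilon)$ outside $I$. Hence $\mathbf R(0)\mathbf n(\iota U_0)=\iota\mathbf R_0(0)\mathbf n_0(U_0)+O(\varepsilon)$, which is (11). ∎

Lemma 3 has the following consequence, which we call the *transfer principle*. If $1+\mathbf R_0\mathbf V_0$ is invertible, then $1+\mathbf R\mathbf V$ is uniformly invertible for small $\varepsilon$. The same holds after adding one scalar unknown and one scalar constraint, with Schwartz column and row. In that case the scalar part of the solution converges to its envelope value.

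To see this, replace $\mathbf R$ by $\iota\mathbf R_0\iota^*$, using the first limit in (12). Write the unknown as the right-hand side plus $\iota A$. By the second limit, the operator acting on $A$ converges in norm to the envelope operator.

*Proof of part 2.* Equation (9) is equivalent to

$$\Phi(U):=U+\mathbf R(0)\big(\mathbf n(U)-\mathbf E(U)\big)=0 .$$

Work with even functions, treat $\eta$ as an unknown, and impose $\langle\iota P_0,W-smP\rangle=0$.

The residual at the envelope solution is $O(\varepsilon)$ by (11). The bordered limit Jacobian is the one inverted in Lemma 2, so the transfer principle applies. On a ball of radius $C\varepsilon$, the inequality $\|u\|_\infty\le h^{-1/2}\|u\|$ shows that the Jacobian varies by $O(\varepsilon^{1/2})$. The contraction principle gives a locally unique solution with

$$\|U-\iota U_0\|=O(\varepsilon),\qquad\|U-\iota U_0\|_\infty=O(\varepsilon^{1/2}). \tag{13}$$

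This proves (5).

All these estimates persist for $m$ in a fixed complex neighbourhood of $[-1,1]$. By Cauchy's inequalities, the lattice function $\eta(m)$ is $O(\varepsilon)$-close in $C^2$ to that of Lemma 2. It therefore has exactly one critical point, a nondegenerate maximum.

It remains to prove exponential decay. The difference $u=v-v_u\in\mathcal X_2$ solves $(T_u(0)+\mathcal K)u=0$. Here $T_u$ is the linearization at $v_u$, and $\mathcal K$ acts node by node with norm tending to zero at spatial infinity.

Section E shows, independently, that $T_u(0)$ is invertible. It couples only neighbours, so it stays uniformly invertible under conjugation by truncated exponential weights of small rate. Split $\mathcal K$ into a finitely supported part and a small part. The weighted norms of $u$ are then bounded independently of the truncation. ∎

### E. Floquet stability

The linearized evolution is an $O(\varepsilon)$ perturbation of one that conserves the linear circuit energy. So there are no exponents with $\operatorname{Re}\mu>C\varepsilon$. Put

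$$z=4\sigma\omega^3\mu/\varepsilon^3 .$$

We examine $\operatorname{Re}z\ge-s^2/8$, $\operatorname{Re}\mu\le C\varepsilon$, in three ranges. In this region $\operatorname{Re}r\ge s^2/8$.

**Range 1: $|\mu|\ge M\varepsilon^2$, with $M$ large.** Up to $O(\varepsilon^2)$ in norm,

$$\mathcal T(\mu)=\begin{pmatrix}\delta_+&-i\gamma\omega(1-i\mu)^2\\ i\gamma\omega(1+i\mu)^2&\delta_-\end{pmatrix},\qquad\delta_\pm=\Lambda+\omega^2(\mu\pm i)^2+\gamma\omega(\mu\pm i).$$

Within this error we may assume $\operatorname{Re}\mu\ge0$. By the spectral theorem we may treat $\Lambda$ as a number.

We have $|\operatorname{Im}\delta_\pm|\ge\gamma\omega/2$ and $\delta_+-\delta_-=4i\omega^2\mu+2i\gamma\omega$. If $|\mu|\ge M_1\gamma$ with $M_1$ large, the diagonal product dominates the determinant. The inverse is then $O(1/\gamma)$.

If $|\mu|\le M_1\gamma$, drop further $O(\varepsilon^2)$ terms from the entries. They become $O(|\Lambda-\omega^2|+\gamma)$, and the determinant becomes

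$$(\Lambda-\omega^2)^2+4\omega^3\mu(\omega\mu+\gamma).$$

Its modulus is at least $\gamma|\mu|$. This follows from its imaginary part if $|\operatorname{Im}\mu|\ge\operatorname{Re}\mu$, and from its real part otherwise. For $|\Lambda-\omega^2|\gg\gamma$ it is also at least $(\Lambda-\omega^2)^2/2$. So the inverse is $O(1/|\mu|)$.

In both cases the $O(\varepsilon^2)$ error is absorbed when $M$ is large and $\varepsilon$ is small.

**Range 2: $|\mu|\le M\varepsilon^2$ and $|z|\ge Z_0$, with $Z_0$ large.** Here

$$\mathcal T(\mu)-\mathcal T(0)=2i\omega^2\mu\operatorname{diag}(1,-1)+O(\varepsilon|\mu|).$$

In the scaled variables, $\mathcal T(\mu)$ becomes $\mathbf M(z)+D\mathbf n(U)-D\mathbf E(U)$ plus a further error. That error is $O(\varepsilon|z|)$ in the lower left entry and $O(\varepsilon)$ in the others, since $|z|=O(1/\varepsilon)$.

Conjugate by $\operatorname{diag}(1,|r|^{1/2})$ so that the off-diagonal entries of $\mathbf M$ have equal modulus. Because $|\mathcal D^2+r|\ge(\mathcal D^2+|r|)/\sqrt2$, we obtain $\mathbf R=O(|r|^{-1/2})$ and $\mathcal D\mathbf R=O(1)$. The matrix $D\mathbf n$ is lower triangular, so it stays bounded. All errors become $O(\varepsilon^{1/2})$. Thus $\mathcal T(\mu)$ is invertible for large $Z_0$.

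**Range 3: $|z|\le Z_0$.** By (13), the scaled operator, multiplied by $\mathbf R(z)$, is $1+\mathbf R(z)\mathbf V+O(\varepsilon^{1/2})$.

*Proof of parts 1 and 3.* For the uniform state, $\mathbf V=0$, so there is no spectrum in any of the three ranges. This argument uses only the spectral theorem, and its bounds are uniform over all finite or infinite lattices.

For an even breather with $m\ge m_0$, small $\sigma$ gives $z_e<-s^2/4$. Lemma 2 and the transfer principle exclude spectrum on even functions. A period map whose derivative has spectral radius below one is exponentially attracting. This proves both stability statements.

For $m\le-m_0$ we have $z_e>0$. Bordering at this simple eigenvalue, exactly as is done below at $z=0$, gives a real positive Floquet exponent. ∎

*Proof of part 4.* Fix $\eta$ and the envelope $U_0=(P,W)$ with $m\ge m_0$, translated by $x_0$. For a nearby breather, consider the bordered problem

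$$\mathbf R(z)\,\mathcal T(\mu)\xi=\Gamma(z)\,\mathbf R(z)(0,\iota P'),\qquad\langle\iota P',\xi_1\rangle=\|P'\|^2, \tag{14}$$

with $\mathcal T$ in scaled form and unknowns $(\xi,\Gamma)$. Its limit is $(\mathcal A+z)\xi_1=\Gamma P'$ with the same constraint. By Lemma 2, the limit problem is invertible throughout Range 3, and its solution is $\xi_1=P'$, $\Gamma=z$.

The transfer principle gives $\Gamma(z)\to z$ uniformly, and $\Gamma$ is analytic. By the Schur complement formula, $\mathcal T(\mu)$ is invertible exactly where $\Gamma\neq0$. By Rouché's theorem, $\Gamma$ has a single simple zero $z_0$. It is real, because $\Gamma$ is real on the real axis, and $z_0=-\Gamma(0)(1+o(1))$.

It remains to choose $x_0$ so that a breather exists and $z_0\le0$. The contraction argument of Section D, with this bordering, solves

$$\Phi(U)=F(x_0)\,\mathbf R(0)(0,\iota P'),\qquad\langle\iota P',(U-\iota U_0)_1\rangle=0$$

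for $U$ and a real number $F(x_0)$. The solution is smooth in $x_0$ and satisfies (13).

By local uniqueness, a lattice translation combined with $\psi\mapsto-\psi$ gives $F(x_0+h)=F(x_0)$. Reflection gives $F(-x_0)=-F(x_0)$. An odd periodic $C^1$ function has a zero at which $F'\le0$. At such a zero, $U$ is a breather.

Differentiate both equations in $x_0$ at that zero. Then $\partial_{x_0}U$ solves the first equation of (14) at $z=0$, with $\Gamma$ replaced by $F'(x_0)$, and

$$\langle\iota P',\partial_{x_0}U_1\rangle=-\|P'\|^2+O(\varepsilon).$$

Hence $\Gamma(0)=-F'(x_0)(1+o(1))$, and so $z_0=F'(x_0)(1+o(1))\le0$. ∎

### F. Finite lattices, the bulk and the zigzag edge

For the armchair edge, the mirror line $X=0$ bisects bonds and contains no nodes. Even functions are therefore exactly the functions on a quadrant with one free armchair side and one free plain zigzag side.

**Corollary 2.** Fix the parameters of an armchair breather with $m\ge m_0$. Consider any finite flake with free boundary that coincides with this quadrant within distance $N$ of its corner. For all large $N$, the flake carries an exponentially stable subharmonic breather at that corner.

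*Proof.* Truncate the quadrant breather at distance $N/2$. Its residual in $\mathcal X_2$ tends to zero as $N\to\infty$.

Choose cutoffs with $\vartheta_1^2+\vartheta_2^2=1$ and increments $O(1/N)$. Let $\vartheta_1=1$ within distance $N/8$ of the corner and $\vartheta_1=0$ beyond $N/4$. Let $T_q$ be the linearization at the quadrant breather and $T_u$ that at the uniform state of the flake. By Section E, both inverses are bounded for $0\le\operatorname{Re}\mu\le C\varepsilon$, uniformly in the flake.

The operator

$$\vartheta_1T_q^{-1}\vartheta_1+\vartheta_2T_u^{-1}\vartheta_2$$

inverts the linearization at the truncated breather, on both sides, up to $o(1)$. Indeed, the commutators are $O(1/N)$ and the tail of the breather tends to zero.

At $\mu=0$, Newton's method gives an exact solution nearby. The same bound excludes all its exponents with $\operatorname{Re}\mu\ge0$. ∎

The edge breathers have $\|\psi\|_{\ell^2}=O(\varepsilon^{1/2})$. The next result shows that this is impossible in the bulk and on a plain zigzag edge.

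**Proposition 2.** Use the drive of the Theorem, with $1/4\le\eta\le2$, on the full lattice or on the plain zigzag half-plane. For each $M$ there is $\delta_M>0$, independent of small $\varepsilon$, with the following property. Every solution with $0\ne v-v_u\in\mathcal X_2$ and $\|v-v_u\|_{\mathcal X_\infty}\le M\varepsilon$ has $\|\psi\|_{\ell^2}\ge\delta_M$.

*Proof.* Reflection reduces the half-plane to the full lattice. The density of states of the full lattice is bounded near $\lambda_*\in(2,4)$. Therefore

$$\|\mathbf R(0)\|_{\ell^1\to\ell^2}^2\le C\int\big(1+\varepsilon^{-2}|\lambda-\lambda_*|\big)^{-2}d\lambda+C\varepsilon^4\le C\varepsilon^2 .$$

Each term of $\operatorname{Re}\mathcal N$ contains a factor $\operatorname{Re}\psi$, and each term of $\operatorname{Im}\mathcal N$ contains a factor $\operatorname{Im}\psi$. By Hölder's inequality, the scaled cubic terms of (7), including $\gamma\mathcal N_1$, have $\ell^1$ norm at most

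$$C\varepsilon^{-2}\|\psi\|_\infty\|\psi\|_{\ell^2}\|U\|_{\ell^2}.$$

After applying $\mathbf R(0)$, the remaining errors are $O(\varepsilon)\|U\|_{\ell^2}$. Hence

$$\|U\|_{\ell^2}\le C_M\big(\|\psi\|_{\ell^2}+\varepsilon\big)\|U\|_{\ell^2}.$$

Since $U\ne0$, the bound follows. ∎

## V. Conclusions & Future Work

Stable subharmonic edge breathers near the Dirac frequency exist on semi-infinite and arbitrarily large honeycomb circuits, although their frequency is resonant with the bulk. Their profile and their saddle-node threshold are explicit to leading order. The threshold lies at a relative distance of approximately $4\nu\varepsilon^2/(3\omega_*^2|g|)$ below $a_c$.

The result has three limits.

First, it is asymptotic in amplitude and damping, and we give no numerical bounds for $\sigma$ and $\varepsilon$.

Second, it does not continue the particular states measured in [1]. Those soften with amplitude, whereas the exponential capacitance law is hard at small amplitude. For that law, a sinusoid or a symmetric square wave has $\chi=0$, and the expression in (6) is negative. Then $s^2<0$, while $s^2\eta>0$ below threshold. Multiplying the second equation of (10) by $P$ gives

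$$\int W^2+s^2\eta\int P^2=s^2\int P^4,$$

so the envelope problem has no nonzero localized solution. The change of waveform in Corollary 1 is thus essential to this mechanism.

Third, on the half-plane we have not excluded that the sliding multiplier equals one. Exponential stability is proved under even perturbations, and under all perturbations in the flakes of Corollary 2.

A natural next step is the lower end of the armchair band (2), which lies exactly at the Dirac point. There the penetration depth diverges, and a soft nonlinearity would call for a two-dimensional envelope theory.
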